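# Routing Agents Below the Sum of Distances with a Quadratic Exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

In Transient Multiagent Pathfinding, $k$ agents appear at their start vertices, move through an $n$-vertex graph without collisions, and vanish at their destinations. Let $\zeta$ be the amount by which the required makespan undercuts sequential routing. Bentert, Eiben, Fomin, and Golovach solved the problem in $2^{O(k^2\zeta)}n^{O(1)}$ time and asked whether it is in XP for $\zeta$ alone.

We solve every instance in $2^{O(k^2+k\zeta)}n^{O(1)}$ time. If no terminal pair is repeated, we obtain the bounds $2^{O(k\zeta)}n^{O(1)}$ and $n^{O(\zeta)}$, which answers the XP question for such instances. For pairwise distinct terminals, we lower the exponent from cubic to quadratic in the gap. Under the Satisfiability Hypothesis, the exponents cannot be improved to $(k\zeta)^{1-\varepsilon}$, $\zeta^{1-\varepsilon}$, and $\zeta^{2-\varepsilon}$, respectively. Finally, we show that the optimal makespan can exceed twice the largest terminal distance plus $k$, which settles another question of the same authors.

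## 1 Introduction

The ghosts of an old castle have a busy night. Each must materialize in one room, drift to another, and vanish there. Etiquette forbids two ghosts to share a room or to pass each other in a doorway. They could take turns, but dawn comes slightly too early for that. The steward who plans the night notices that a crowd of ghosts usually makes it easy to save time. His only real trouble is a crowd that queues for the same hall.

> How hard is it to save $\zeta$ time steps over taking turns, and how many agents really have to be coordinated to do so?

This is a variant of multi-agent pathfinding; see Stern et al. [14] for the models and their applications. Parameterized algorithms for the variant in which agents never leave the graph were studied by Eiben, Ganian, and Kanj [7] and by Fioravantes et al. [8], among others.

Bentert, Eiben, Fomin, and Golovach [4] studied vanishing agents in the below-guarantee framework [10]. They showed that makespan
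$$\mathcal L=1+\sum_{i\in[k]}\operatorname{dist}(s_i,t_i)$$
is always attainable. Their main theorem decides in $2^{O(k^2\zeta)}n^{O(1)}$ time whether makespan $\lambda=\mathcal L-\zeta$ is attainable. They also proved W[1]-hardness for each of $k$ and $\zeta$, gave a $(kn)^{O(k)}$-time algorithm, and left open whether the problem is in XP for $\zeta$. We know of no later improvement of these results.

**Example.** Suppose that $\lambda$ agents start at a vertex $v$ and go to different neighbors of $v$. They keep $v$ occupied at all times before $\lambda$. Add $p$ agents whose shortest paths have length two and pass through $v$. Then $\zeta=2p+1$, however large $\lambda$ is, and the new agents must find detours, possibly of length $\lambda$. This construction is from [4]. We show that such a queue is essentially the only way for a no-instance to have $k$ much larger than $\zeta$.

**Our contribution.** The problem is the following.

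> **Transient Multiagent Pathfinding**
>
> **Input:** A connected graph $G$, agents $\mathcal R=\{R_1,\dots,R_k\}$ with terminal pairs $(s_i,t_i)$, and an integer $\lambda\ge0$.
>
> **Task:** Decide whether $\mathcal R$ has a schedule of makespan at most $\lambda$.

We allow several agents to have the same terminal pair. Let $\mu$ be the least positive integer such that, for every edge of $G$, at most $\mu$ agents have the two ends of that edge as their terminals. If no pair is repeated, then $\mu\le2$.

**Theorem 1.** *Let $\zeta=\mathcal L-\lambda\ge1$ and $w=\min\{k,\mu^2\zeta\}$. Transient Multiagent Pathfinding can be solved in $2^{O(w(k+\zeta))}n^{O(1)}$ time, and also in $(kn)^{O(w)}$ time. In particular:*

1. *every instance can be solved in $2^{O(k^2+k\zeta)}n^{O(1)}$ time;*
2. *instances without repeated terminal pairs can be solved in $2^{O(k\zeta)}n^{O(1)}$ time, and also in $n^{O(\zeta)}$ time.*

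*Overview of the proof of Theorem 1.* The algorithm of [4] reduces to the case $\lambda=O(k\zeta)$ and then applies color coding to $k$ routes of length at most $\lambda$. We reduce both the length and the number of the routes that matter.

First, we find small groups of agents that save time when routed together. Savings of disjoint groups add up. If they do not reach $\zeta$, then the instance consists of two agents with possibly large distances, a queue of agents at a single *hub* vertex, and further agents of total distance $O(\zeta)$. If the largest distance is much greater than $\zeta$, the two longest agents determine the answer. This last fact is already established in the proof of [4], and we give a short new argument for it. In the remaining case, $\lambda=O(k+\zeta)$.

Second, we rearrange the queue. All but $O(\mu\zeta)$ of its agents can take a single step, in nearly the order in which they are numbered. So few agents are present at any time, and the set of agents that have already appeared has a short description. The first property speeds up color coding. Both together give a dynamic program over time.

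For pairwise distinct terminals, [4] gives the stronger guarantee
$$\mathcal L^*=\sum_{i\in[k]}\operatorname{dist}(s_i,t_i)-\left\lfloor\tfrac{k-1}{2}\right\rfloor$$
and an algorithm whose exponent is cubic in the gap below it.

**Theorem 2.** *Instances with pairwise distinct terminals and $\zeta_*=\mathcal L^*-\lambda\ge1$ can be solved in $2^{O(\zeta_*^2)}n^{O(1)}$ time.*

The Exponential Time Hypothesis has recently been refuted, so we base our lower bounds on the weaker Satisfiability Hypothesis (SH) of Stearns and Hunt [13]; see [12] for a discussion. We use it in the following form: there is no $\varepsilon>0$ for which 3-SAT with $m$ clauses can be solved in $2^{O(m^{1-\varepsilon})}$ time.

**Theorem 3.** *Assume SH, and fix $\varepsilon\in(0,1)$ and a rational $\alpha\in(0,1]$. Even without repeated terminal pairs, the problem cannot be solved*

1. *in $2^{O((k\zeta)^{1-\varepsilon})}n^{O(1)}$ time on instances with $\zeta=\Theta(k^\alpha)$,*
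2. *in $(kn)^{O(\zeta^{1-\varepsilon})}$ time, or*
3. *in $2^{O(\zeta_*^{2-\varepsilon})}n^{O(1)}$ time on instances with pairwise distinct terminals.*

Thus the exponent of the general problem is essentially quadratic in $k+\zeta$. The table lists the exponents.

| Instances | Running time | $E$ in [4] | $E$ here | Excluded under SH |
|---|---|---|---|---|
| all | $2^{O(E)}n^{O(1)}$ | $k^2\zeta$ | $k^2+k\zeta$ | $(k+\zeta)^{2-\varepsilon}$ |
| no repeated pair | $2^{O(E)}n^{O(1)}$ | $k^2\zeta$ | $k\zeta$ | $(k\zeta)^{1-\varepsilon}$ |
| no repeated pair | $n^{O(E)}$ | $k$ | $\min\{k,\zeta\}$ | $\zeta^{1-\varepsilon}$ |
| distinct terminals | $2^{O(E)}n^{O(1)}$ | $\zeta_*^3$ | $\zeta_*^2$ | $\zeta_*^{2-\varepsilon}$ |

Two cases are not settled by these bounds: unbounded $\mu$ with $\zeta\ll k$, and $\zeta\gg k$. We return to them in Section 8.

It is also asked in [4] whether makespan $2\max_i\operatorname{dist}(s_i,t_i)+k$ is always attainable. It is not.

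**Theorem 4.** *For every $\ell\ge1$ there is an instance with $72$ agents, each with terminal distance $4\ell$, in which every schedule has makespan at least $9\ell$.*

## 2 Preliminaries

We write $[a]=\{1,\dots,a\}$, and $[a,b]$ for the set of integers from $a$ to $b$.

Every agent $R_i$ has a start $s_i$ and a destination $t_i\ne s_i$. A *route* for $R_i$ specifies its position at each time of an interval of nonnegative integers. The first position is $s_i$, the last is $t_i$, and consecutive positions are equal or adjacent. The agent is *present* exactly during this interval, including both ends. Two routes *conflict* if they occupy the same vertex at the same time or traverse the same edge in the same step. A *schedule* is a collection of pairwise non-conflicting routes, and its *makespan* is the latest arrival time.

Put $d_i=\operatorname{dist}(s_i,t_i)$, which we call the *distance* of $R_i$. We number the agents so that $d_1\ge\dots\ge d_k$. Agents of distance one are *unit agents*. For $A\subseteq\mathcal R$, let $d(A)$ be the sum of the distances of its agents, and let $\operatorname{opt}(A)$ be the least makespan of a schedule for $A$ alone.

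**Proposition 5** ([4, Section 3]). *Every set $A$ of agents has a schedule of makespan at most $d(A)+1$ in which each agent follows a shortest path.*

Instances with $\zeta\le0$ are therefore yes-instances. From now on $\zeta\ge1$, and so $\lambda\le d(\mathcal R)\le kn$.

## 3 Basic observations

Define the *gain* of a nonempty set $A$ of agents as
$$g(A)=d(A)-\operatorname{opt}(A)-1.$$

**Lemma 6.** *If some pairwise disjoint sets of agents have total gain at least $\zeta$, then the instance is a yes-instance.*

*Proof.* Route the sets one after another. A set $A$ takes up $\operatorname{opt}(A)+1=d(A)-g(A)$ consecutive times. Afterwards, route the remaining agents by Proposition 5. The makespan is at most $d(\mathcal R)+1-\zeta=\lambda$. ∎

Call a schedule *$w$-narrow* if at every time

* at most $w$ agents are present, and
* the set of agents that have appeared so far differs in at most $w$ agents from $\{R_1,\dots,R_j\}$, for some $j\in[0,k]$.

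Every schedule is $k$-narrow. The next lemma refines the two basic algorithms of [4], which rest on color coding [1] and on the method of Fortune, Hopcroft, and Wyllie [9].

**Lemma 7.** *Given $w\ge1$, one can distinguish instances that have a $w$-narrow schedule of makespan at most $\lambda$ from no-instances in $2^{O(w(\lambda+1))}(kn)^{O(1)}$ time, and also in $(kn)^{O(w)}(\lambda+1)^{O(1)}$ time.*

*Proof.* A *resource* is a vertex at a time or an edge in a step, within $[0,\lambda]$. Routes are non-conflicting exactly when they use disjoint sets of resources. A $w$-narrow schedule uses at most $\ell=2w(\lambda+1)$ resources. By [1], in $2^{O(\ell)}n^{O(1)}$ time we can construct a family of $\ell$-colorings of the resources such that every set of at most $\ell$ resources is colored injectively by some member.

For each coloring, we build the routes one after another by dynamic programming. A state records the current agent, its position, the time, and the set of colors used so far. A transition may use only resources of new and mutually different colors. There are $2^{\ell}kn(\lambda+1)$ states. Every successful run gives a schedule, and some run succeeds if a $w$-narrow schedule exists.

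For the second algorithm, a *snapshot* records which agents have appeared, which of them are present, and where those are. At most $(kn+1)^w(k+1)^{w+1}$ snapshots satisfy the two conditions of narrowness. In polynomial time we can test whether a snapshot is valid at time $0$, whether one snapshot can follow another without a conflict, and whether a snapshot completes all routes. It remains to solve a reachability problem on $\lambda+1$ layers of snapshots. ∎

In particular, for two agents we can test in polynomial time whether the optimal makespan is at most $\lambda$.

## 4 Transient Multiagent Pathfinding parameterized below $\mathcal L$

In this section we prove Theorem 1. We assume $k\ge3$ and make no attempt to optimize constants.

### 4.1 Sets with positive gain

The first lemma computes a safe delay from distances between terminals, an idea used by Atzmon et al. [2].

**Lemma 8.** *For $i\ne j$,*
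$$g(\{R_i,R_j\})\ge\min\{d_i,\ d_j,\ \operatorname{dist}(t_i,s_j)-1\}-1.$$
*Consequently, among any three agents of distance at least $d$, some two have gain at least $d/3-2$.*

*Proof.* Let $r$ be the minimum in the statement. If $r=-1$, use Proposition 5. Otherwise, send both agents along shortest paths without waiting, starting $R_i$ at time $0$ and $R_j$ at time $d_i-r$.

At time $d_i-r+y$, where $y\in[0,r]$, agent $R_i$ is at distance $r-y$ from $t_i$, and $R_j$ is at distance $y$ from $s_j$. A meeting at a vertex or a swap along an edge would give $\operatorname{dist}(t_i,s_j)\le r$, which is false. So we have a schedule of makespan $d_i+d_j-r$.

For three agents $R_a,R_b,R_c$ of distance at least $d$, the triangle inequality gives
$$d\le\operatorname{dist}(s_a,t_b)+\operatorname{dist}(t_b,s_c)+\operatorname{dist}(s_c,t_a).$$
One of the three terms is at least $d/3$, and the first statement applies to the corresponding pair. ∎

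Agents of equal small distance can move as a convoy.

**Lemma 9.** *Among any $r(d+1)^{d+1}$ agents of distance exactly $d$, some $r$ have gain at least $r(d-1)-d$.*

*Proof.* Fix a shortest path for each agent. Color the vertices independently and uniformly with $0,\dots,d$. A given path receives the colors $0,1,\dots,d$ in this order with probability $(d+1)^{-(d+1)}$. Hence some coloring does this for $r$ of the paths.

Start these $r$ agents at times $0,\dots,r-1$ and let them move without waiting. At each time they occupy vertices of different colors, and in each step they traverse edges with different color pairs. The makespan is $r-1+d$. ∎

**Lemma 10.** *Let $U$ be a set of unit agents in which no subset of size at most six has positive gain. Then some vertex is a terminal of all but at most $128$ agents of $U$.*

*Proof.* View the agents as arcs. Each of the following configurations has gain at least one, so none occurs in $U$.

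* (a) Three vertex-disjoint arcs, or a directed triangle. Start all three agents at time $0$.
* (b) Two triples of agents such that no vertex is a terminal in both triples. By Proposition 5, the triples can be routed simultaneously with makespan at most four.
* (c) Two copies of each of $(x,y),(y,z),(x,z)$. Start $(x,z)$ at times $0$ and $2$, and start both $(x,y)$ and $(y,z)$ at times $1$ and $3$. The makespan is four.

Suppose that some vertex $v$ is joined by arcs to at least nine different vertices. If three arcs avoided $v$, we could choose three arcs at $v$ that avoid their ends, giving (b). So all but two arcs contain $v$.

Otherwise, every vertex is joined to at most eight others. By (a), some four vertices meet all arcs, so at most $64$ different ordered pairs occur. Call a pair *thick* if at least three agents have it. At most $128$ agents have a pair that is not thick. By (b), any two thick pairs intersect. Hence either all thick pairs share a vertex, or three of them form a triangle. A triangle is excluded by (a) and (c). ∎

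Let $H$ be a largest set of unit agents with a common terminal, and let $S=\mathcal R\setminus H$.

**Lemma 11.** *There is an absolute constant $c$ such that $d(S)>d_1+d_2+c\zeta$ implies that the instance is a yes-instance.*

*Proof.* By Lemma 6, it suffices to bound $d(S)$ under the assumption that every family of disjoint sets has total gain less than $\zeta$.

Let $R_1,\dots,R_\ell$ be the agents of distance at least $12$. Whenever $3j\le\ell$, Lemma 8 gives a pair among $R_{3j-2},R_{3j-1},R_{3j}$ with gain at least $d_{3j}/3-2\ge d_{3j}/6$. Therefore
$$\sum_{i=3}^{\ell}d_i\le3\sum_{3j\le\ell}d_{3j}<18\zeta.$$

Among the agents of distance at most $11$, take a maximal family of disjoint sets of size at most six and positive gain. It has fewer than $\zeta$ members, so its agents have total distance at most $66\zeta$.

Consider the agents of distance at most $11$ outside this family. For each $d\in[2,11]$, fewer than $3\cdot12^{12}$ of them have distance $d$, by Lemma 9 with $r=3$. By Lemma 10, all but $128$ of the unit agents among them form a set $H'$ with a common terminal. Thus
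$$d(\mathcal R\setminus H')\le d_1+d_2+84\zeta+O(1).$$
Since $|H|\ge|H'|$, the same bound holds for $d(S)$. ∎

### 4.2 Agents with distant terminals

**Lemma 12.** *Consider a schedule for at most two agents. Suppose that during $[0,T]$ each of them, while present, moves along a shortest path without waiting. Then any set $A$ of further agents with $8d(A)\le T$ can be added to the schedule, with routes inside $[0,T]$.*

*Proof.* We send the agents of $A$ along shortest paths, in disjoint time intervals. Consider $R_j\in A$ with path $P_j$. Any two vertices of $P_j$ are at distance at most $d_j$. Hence the times in $[0,T]$ at which one of the original agents is on $P_j$ lie in an interval of $d_j+1$ times.

Each original agent thus excludes at most $2d_j+1$ starting times for $R_j$. If $\tau$ is the first time after the previously added routes, we can start $R_j$ by time $\tau+4d_j+2$. This advances $\tau$ by at most $5d_j+3\le8d_j$. ∎

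**Lemma 13.** *If $d_1\ge250\zeta$, then the instance is a yes-instance if and only if $\operatorname{opt}(\{R_1,R_2\})\le\lambda$.*

*Proof.* The condition is clearly necessary. Assume that it holds, so that in particular $d_1\le\lambda$. Let $A$ be the set of agents of distance at most $30\zeta$. If $R_3\notin A$, then Lemma 8 gives a pair of gain at least $\zeta$, and Lemma 6 applies. So assume that $A$ contains $R_3,\dots,R_k$.

Suppose that $d(A)>\zeta$. An inclusion-minimal $A'\subseteq A$ with $d(A')>\zeta$ has $d(A')\le31\zeta$. By Lemma 12 with $T=d_1$, it can be routed while $R_1$ follows a shortest path. Then $g(A'\cup\{R_1\})=d(A')-1\ge\zeta$, and we are done.

Now let $d(A)\le\zeta$. If $R_2\in A$, then Lemma 12 gives $\operatorname{opt}(\mathcal R)=d_1\le\lambda$. So assume $d_2>30\zeta$. If $\operatorname{dist}(t_1,s_2)\ge\zeta+2$, then $g(\{R_1,R_2\})\ge\zeta$ by Lemma 8. In the remaining case,
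$$\operatorname{dist}(s_1,s_2)\ge d_1-\zeta-1>16\zeta.$$

Put $T=8\zeta$, and take a schedule for $R_1,R_2$ of makespan at most $\lambda$. Neither agent arrives by time $T$. For each agent that is present at time $T$, replace its route up to $T$ by a shortest path to the same position, timed to end at $T$. Until time $T$, the agents stay in the balls of radius $T$ around $s_1$ and $s_2$. These balls are disjoint, so no conflict arises. Lemma 12 now adds $A$ without increasing the makespan. ∎

### 4.3 Rearranging the queue

**Lemma 14.** *Let $b=d(S)+1$. Every yes-instance has a $1000\mu^2b$-narrow schedule of makespan at most $\lambda$.*

*Proof.* Let $h=|H|$. If $h\le900\mu^2b$, then $k\le901\mu^2b$ and any schedule of makespan at most $\lambda$ will do. So assume $h>900\mu^2b$. Since $\zeta\ge1$,
$$\lambda+1\le h+b\le2h.$$

Let $v$ be the common terminal of $H$. The other terminal of an agent of $H$ is its *leaf*. The agent is *outbound* if it starts at $v$, and *inbound* otherwise. Each vertex is the leaf of at most $\mu$ agents.

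**Step 1: a small core.** Fix a schedule $\Gamma$ of makespan at most $\lambda$. Let $S^+$ consist of $S$ and the at most two agents of $H$ that occupy $v$ at time $0$ or $\lambda$. Then $|S^+|\le2b$.

Call a vertex *crowded* if it is occupied by agents of $S^+$ at more than $h/6$ times in $\Gamma$. There are at most $2b\cdot2h/(h/6)=24b$ crowded vertices. Let $C$ be the set of agents of $H\setminus S^+$ with a crowded leaf. Put
$$K=S^+\cup C,\qquad F=\mathcal R\setminus K,\qquad p=27\mu b.$$
Then $|K|\le26\mu b$ and $F\subseteq H$.

Call a schedule for $K$ of makespan at most $\lambda$ *admissible* if

1. it agrees with $\Gamma$ on $S^+$,
2. agents of $C$ occupy $v$ only at times in $[1,\lambda-1]$, and
3. $v$ is free at $|F|$ or more times in $[1,\lambda-1]$.

The restriction of $\Gamma$ to $K$ is admissible, because in $\Gamma$ each agent of $F$ occupies $v$ at some time in $[1,\lambda-1]$. Choose an admissible schedule $\Gamma'$ that minimizes the total duration of its routes. Let $X$ be the set of times at which $v$ is occupied in $\Gamma'$. Then
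$$|X|\le\lambda+1-|F|\le b+|K|\le p.$$

**Claim 15.** *If an agent of $C$ is on a neighbor $u$ of $v$ at time $\tau$ in $\Gamma'$, then $X$ meets $\{\tau-1,\tau,\tau+1\}$.*

*Proof of Claim 15.* Suppose not. If the agent is outbound, it started at a time $x\in X$ with $1\le x<\tau-1$. Let it instead appear on $v$ at time $\tau-1$, move to $u$, and continue as before. No other agent is on $v$ at time $\tau-1$ or $\tau$, so this creates no conflict. The change occupies $v$ at time $\tau-1\in[1,\lambda-1]$ and frees it at time $x$. The new schedule is admissible and has smaller total duration, a contradiction.

If the agent is inbound, it arrives at a time $x\in X$ with $\tau+1<x\le\lambda-1$. Let it instead move from $u$ to $v$ at time $\tau+1$ and vanish. This gives the same contradiction. ◁

Agents of $F$ have uncrowded leaves. By Claim 15, each such leaf is occupied in $\Gamma'$ at no more than $h/6+3p$ times.

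**Step 2: inserting the other agents.** Choose $|F|$ times in $[1,\lambda-1]\setminus X$ and call them *slots*. To *place* an agent of $F$ in slot $\tau$ is to give it the one-step route that is on $v$ at time $\tau$. This route is on the leaf at time $\tau+1$ if the agent is outbound, and at time $\tau-1$ if it is inbound.

Given the agents placed so far, call a leaf *busy at $\tau$* if

* it is occupied in $\Gamma'$ at one of the times $\tau-1,\tau,\tau+1$, or
* it is the leaf of an agent placed in a slot $\tau'$ with $|\tau-\tau'|\le2$.

Placing an agent in an empty slot at which its leaf is not busy creates no conflict. Indeed, $v$ is free at that time, and no other agent is on the leaf during $[\tau-1,\tau+1]$. Two bounds hold for every partial placement.

* (B1) At a given slot, at most $3p+5$ leaves are busy. So at most $q=\mu(3p+5)\le86\mu^2b$ agents of $F$ have a busy leaf there.
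* (B2) The leaf of a given agent of $F$ is busy at no more than $3(h/6+3p)+5\mu$ slots.

Note that $|F|\ge h-p>q$. Process the first $|F|-q$ slots in increasing order. In each, place the lowest-numbered unplaced agent whose leaf is not busy. By (B1), this agent exists and is among the first $q+1$ unplaced agents. Thus the agents in the first $j$ slots are among the first $j+q$ agents of $F$.

We fill each of the remaining $q$ slots by an exchange. Let $\tau_0$ be an empty slot and $R$ an unplaced agent. We seek a filled slot $\tau$, with occupant $R'$, such that the leaf of $R$ is not busy at $\tau$ and the leaf of $R'$ is not busy at $\tau_0$. By (B1) and (B2), at most $h/2+9p+5\mu+q$ filled slots fail. At least $h-p-q$ slots are filled, and
$$10p+2q+5\mu\le447\mu^2b<h/2.$$
So a suitable $\tau$ exists.

Move $R'$ to $\tau_0$ and place $R$ in $\tau$. The two agents have different leaves, since the leaf of $R'$ was busy at $\tau$. Hence moving $R'$ does not make the leaf of $R$ busy, and neither placement creates a conflict. After $q$ exchanges we have a schedule for $\mathcal R$ of makespan at most $\lambda$.

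**Step 3: narrowness.** Fix a time $\tau$. At most $|K|+3$ agents are present. Before the exchanges, the set of agents in slots up to $\tau$ differs from an initial segment of $F$ in at most $q$ agents. Each exchange changes this set by at most two agents. The only other agent of $F$ that can have appeared by time $\tau$ is the one in slot $\tau+1$.

Taking $K$ into account, the set of agents that have appeared differs from an initial segment of $\mathcal R$ in at most $p+3q+1$ agents. Both bounds are below $1000\mu^2b$. ∎

### 4.4 Proof of Theorem 1

If $k\le2$, apply the second algorithm of Lemma 7. If $d_1\ge250\zeta$, then Lemma 13 reduces the problem to two agents. Otherwise compute $H$ and $S$, and answer yes if $d(S)>(c+500)\zeta$. This is correct by Lemma 11.

In the remaining case, $b=d(S)+1=O(\zeta)$ and
$$\lambda\le|H|+d(S)=O(k+\zeta).$$
By Lemma 14, a yes-instance has a schedule of makespan at most $\lambda$ that is $w'$-narrow for $w'=\min\{k,1000\mu^2b\}=O(w)$. The two algorithms of Lemma 7 give the claimed running times.

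Statement 1 follows from $w\le k$. Without repeated pairs we have $w\le4\min\{k,\zeta\}$ and $k\le n^2$. Since $\min\{k,\zeta\}(k+\zeta)\le2k\zeta$, statement 2 follows. ∎

## 5 The case of distinct terminals

*Proof of Theorem 2.* There is an absolute constant $c_1$ such that any set of more than $c_1$ agents contains one of the following.

* Three agents of distance at least $12$. Two of them have gain at least $2$, by Lemma 8.
* At least $8\cdot12^{12}$ agents of the same distance $d\in[2,11]$. Eight of them have gain at least $6$, by Lemma 9.
* Eight unit agents. As their terminals are distinct, they can move simultaneously and have gain $6$.

In each case we find a set $A$ with $g(A)\ge\frac34|A|$. Removing such sets repeatedly gives total gain at least $\frac34(k-c_1)$. By Lemma 6, we can answer yes unless
$$\tfrac34(k-c_1)<\zeta=\zeta_*+1+\left\lfloor\tfrac{k-1}{2}\right\rfloor.$$
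This inequality implies $k=O(\zeta_*)$ and $\zeta=O(\zeta_*)$. Theorem 1 then gives the result. ∎

## 6 Computational lower bounds

A *layered graph* has its vertices partitioned into consecutive layers, with edges only between neighboring layers. A path is *straight* if it has exactly one vertex in every layer. We reduce 3-SAT to finding disjoint straight paths, with control over both the number of paths and the number of layers.

As in the reduction of Chitnis [5], we encode inequalities by paths that cannot cross. The following gadget does this with logarithmically many layers.

**Lemma 16.** *Fix $r\ge2$. For every $M\ge r$ one can construct a layered graph, called an $r$-fan, with $O(\log M)$ linearly ordered layers of at most $M$ vertices each. One extreme layer, the wide side, has $M$ vertices. The other, the narrow side, has $r$ vertices. Moreover:*

1. *any $r$ vertices of the wide side are the ends of $r$ disjoint straight paths;*
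2. *two disjoint straight paths appear in the same order in every layer.*

*Proof.* Start from the wide side. Given a layer of $M'>r$ vertices, cut it into $\lfloor M'/(r+1)\rfloor$ intervals of $r+1$ vertices and at most $r$ single vertices. For an interval $z_0,\dots,z_r$, put vertices $y_1,\dots,y_r$ in the next layer, and join $y_j$ to $z_{j-1}$ and $z_j$. For a single vertex, put one copy in the next layer and join the two. Order the new layer accordingly.

Any $r$ vertices of the old layer miss a vertex of each interval, so they can be matched into the new layer. This gives property 1. If $z<z'$ have neighbors $y$ and $y'$ in the new layer, then $y\le y'$. This gives property 2. The new layer has at least $r$ and at most $M'(1-\frac1{2r+2})$ vertices, so size $r$ is reached after $O(\log M)$ rounds. ∎

A fan can be lengthened at will by appending copies of its narrow side, joined by order-preserving matchings.

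The next proof first compresses a formula into few variables with large domains. This step is due to Marx [11], and we follow the version with Beneš networks of Curticapean, Döring, Neuen, and Wang [6]. For a power of two $\nu\ge2$, the *Beneš network* [3] has $\Theta(\nu\log\nu)$ nodes, maximum degree four, $\nu$ inputs, and $\nu$ outputs. Every matching between inputs and outputs can be realized by vertex-disjoint paths, computable in polynomial time.

**Lemma 17.** *Given a 3-CNF formula with $m$ clauses and a power of two $\nu\in[2,m]$, one can construct in $2^{O(m/\nu)}m^{O(1)}$ time*

* *a graph with layers $0,\dots,\lambda$, where $2\le\lambda=\Theta(m/\nu)$, and*
* *$p=\Theta(\nu\log\nu)$ pairs of pairwise distinct terminals, each with its start in layer $0$ and its destination in layer $\lambda$,*

*such that the formula is satisfiable if and only if the pairs can be joined by disjoint straight paths.*

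*Proof.* By the standard linear-size transformation, we may assume that each variable occurs at most three times.

**A system of inequalities.** Distribute the clauses evenly over the inputs of the Beneš network, and the variables evenly over its outputs. Each occurrence of a variable in a clause joins an input to an output. The resulting bipartite multigraph has maximum degree $O(m/\nu)$, so it splits into $O(m/\nu)$ matchings. Realize each matching by disjoint paths. Every occurrence now has a path, and every node lies on $O(m/\nu)$ of these paths.

A *value* of a node is a truth assignment to the occurrences whose paths contain it. At an input, we allow only values that satisfy the clauses located there. At an output, we allow only values in which the occurrences of each variable located there agree. Adjacent nodes must agree on their common occurrences. These constraints are satisfiable exactly when the formula is.

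Number the allowed values of node $x$ by $[N_x]$, where $1\le N_x\le N=2^{O(m/\nu)}$. Agreement of adjacent nodes $x,y$ is an equation $f(a_x)=f'(a_y)$ between their values $a_x,a_y$, where $f$ and $f'$ map into $[N]$. Replace each equation by two inequalities. Node $x$ then occurs in $e_x\le8$ inequalities, which we number from $1$ to $e_x$.

**The graph.** All fans below have $\ell+1$ layers, for a common $\ell=\Theta(m/\nu)$, and we put $\lambda=2\ell+1$. Products are ordered lexicographically.

For each node $x$, take a *selector*. This is an $(e_x+2)$-fan with narrow side $s_{x,0}<\dots<s_{x,e_x+1}$ in layer $0$ and wide side $[N_x]\times[0,e_x+1]$ in layer $\ell$.

A *comparator* is a $2$-fan with wide side $[N]\times\{0,1\}$ in layer $\ell+1$ and narrow side $t^0<t^1$ in layer $\lambda$. We add the following comparators.

* Take one for each inequality $f(a_x)\le f'(a_y)$, say the $j$-th of $x$ and the $j'$-th of $y$. Join each vertex $(a,j)$ of the selector of $x$ to $(f(a),0)$. Join each vertex $(a,j')$ of the selector of $y$ to $(f'(a),1)$. Add the pairs $(s_{x,j},t^0)$ and $(s_{y,j'},t^1)$.
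* Take one for each node $x$. Join each vertex $(a,e_x+1)$ of the selector of $x$ to $(a,0)$ in the comparator. Join each vertex $(a,0)$ of the selector to $(a,1)$ in the comparator. Add the pairs $(s_{x,e_x+1},t^0)$ and $(s_{x,0},t^1)$.

The size of the graph and the number of pairs are as claimed.

**Correctness.** Given a solution $(a_x)$ of the inequalities, use Lemma 16 to route each $s_{x,j}$ to $(a_x,j)$. In every comparator, the path bound for $t^0$ then enters strictly before the path bound for $t^1$ in the order of the wide side. Lemma 16 completes the paths.

Conversely, suppose that the disjoint straight paths exist. Let $a_{x,j}$ be the first coordinate of the vertex at which the path from $s_{x,j}$ leaves its selector. Order preservation in the selector gives
$$a_{x,0}\le a_{x,1}\le\dots\le a_{x,e_x+1}.$$
The comparator of $x$ gives $a_{x,e_x+1}\le a_{x,0}$, because the edges entering it preserve first coordinates. So all these numbers equal a single value $a_x$.

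The two paths bound for the comparator of an inequality $f(a_x)\le f'(a_y)$ come from different selectors. They must therefore enter it at $(f(a_x),0)$ and $(f'(a_y),1)$. By order preservation, the inequality holds. ∎

*Proof of Theorem 3.* Apply Lemma 17 and turn its $p$ pairs into agents. We then attach the hub from [4]. Add a vertex $v$ adjacent to all vertices, new leaves $u_1,\dots,u_\lambda$ adjacent to $v$, and agents $(v,u_i)$ for $i\in[\lambda]$. Ask for makespan $\lambda$.

The new agents can be routed by starting them at times $0,\dots,\lambda-1$. In any schedule of makespan at most $\lambda$, they occupy $v$ at all these times. The original agents then never visit $v$, so each must start at time $0$ and advance one layer per step. Hence a schedule exists exactly when the disjoint straight paths do. No terminal pair is repeated, $k=p+\lambda$, and $\zeta=2p+1$.

Choose $\nu=\Theta\big((m^\alpha/\log m)^{1/(1+\alpha)}\big)$. Then
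$$\lambda=\Theta\big((m\log m)^{1/(1+\alpha)}\big),\qquad p=\Theta(\lambda^\alpha).$$
Thus $\zeta=\Theta(k^\alpha)$ and $k\zeta=\Theta(m\log m)$. The reduction takes $2^{O(\lambda)}$ time, and $\log n=O(\lambda)$.

An algorithm as in statement 1 would solve 3-SAT in $2^{O(m^{1-\delta})}$ time for some $\delta>0$, contrary to SH. For statement 2, take $\alpha=1$ and observe that $\zeta^{1-\varepsilon}\log(kn)=O((m\log m)^{1-\varepsilon/2})$.

For statement 3, again take $\alpha=1$. Replace the $\lambda$ new agents by $\lambda-1$ agents, each traveling between two private leaves of $v$. They can be routed, and they necessarily occupy $v$ at all times in $[1,\lambda-1]$. An original agent cannot be on $v$ at time $0$ or $\lambda$, so the equivalence persists. All terminals are now distinct, $k=p+\lambda-1$, and
$$\zeta_*=2k-\left\lfloor\tfrac{k-1}{2}\right\rfloor-\lambda=\Theta(\sqrt{m\log m}).$$
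An algorithm as in statement 3 again contradicts SH. ∎

## 7 Twice the largest distance is not enough

*Proof of Theorem 4.* Take a cycle $z_0,\dots,z_{31}$ with chords $z_0z_8$ and $z_{17}z_{25}$. Replace each edge $z_{2i}z_{2i+1}$ by a *long corridor*, a path of length $3\ell$. Replace each of the other $18$ edges by a *short corridor* of length $\ell$. The resulting graph has girth $17\ell$.

Whenever a short corridor $a'a$ meets a long corridor $ab$, create the agents $(a',b)$ and $(b,a')$. There are $72$ agents, each of distance $4\ell$.

Suppose that some schedule has makespan less than $9\ell$. The route of an agent and its shortest path together use fewer than $13\ell$ edges, so they form a tree. The agent must therefore traverse its two corridors in order, each from end to end without leaving it. Fix these two traversals for every agent. Opposite traversals of a corridor take place in disjoint time intervals, as otherwise the agents would meet or swap.

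A long corridor cannot have three successive traversals in alternating directions, since these take at least $9\ell$ steps. So it has a *first* end such that all traversals away from this end precede all traversals toward it.

Some short corridor joins two first ends. Otherwise, whenever $z_{2i+1}$ is a first end, $z_{2i+2}$ is not, and so $z_{2i+3}$ is (indices modulo $32$). Then either all odd or all even vertices $z_i$ are first ends, and one of the two chords joins two of them.

Let $aa'$ be such a short corridor, and let $ab$ and $a'b'$ be the adjoining long corridors. The agents $(a',b)$ and $(a,b')$ traverse $aa'$ in opposite directions. One of them, say $(a',b)$, completes this traversal no earlier than time $2\ell$. It completes the traversal of $ab$ no earlier than time $5\ell$. Since $a$ is a first end, agent $(b,a')$ traverses $ab$ only afterwards. It reaches $a'$ no earlier than time $9\ell$, a contradiction. ∎

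For $\ell>72$, the optimal makespan exceeds $2d_1+k=8\ell+72$.

## 8 Conclusion and open questions

We reduced the exponent for Transient Multiagent Pathfinding from cubic to quadratic in $k+\zeta$, which is essentially optimal under SH. Without repeated terminal pairs, the exponent is $O(k\zeta)$ and the problem is in XP for $\zeta$. The following questions remain.

* **Heavily repeated agents.** Can the dependence on $\mu$ be removed from Theorem 1? We have neither proved nor refuted a $2^{O(k\zeta)}n^{O(1)}$ bound, or membership in XP for $\zeta$, when $\mu$ is unbounded. By Lemmas 11 and 13, the only case left is a hub whose queue contains many identical unit agents, together with other agents of total distance $O(\zeta)$.
* **Large gaps.** Theorem 3 matches the exponent $k\zeta$ for $\zeta=\Theta(k^\alpha)$ with $\alpha\le1$. Is the factor $k$ needed when $\zeta$ is much larger than $k$?
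* **Other guarantees.** Is the optimal makespan always $O(d_1+k)$? By Theorem 4, the coefficient of $d_1$ in such a bound must be at least $9/4$.
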